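\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\def\Z{\mathbb Z}
\def\G{\Gamma}
\def\al{\alpha}
\def\th{\theta}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Rigidity of twisted right-angled Artin groups]
{Cohomological rigidity of twisted right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisted right-angled Artin group has finitely many generators, any two of
which commute, satisfy the Klein bottle relation, or are unrelated. We show
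that such a group is determined, among all such groups, by its cohomology ring
with $\Z/2$ coefficients. The cup product on classes of degree one already
suffices. This solves the isomorphism problem for these groups.

In the torsion-free case we also show that all the defining graphs of a group
are obtained from one of them by repeating an explicit operation. This proves
a conjecture of Blumer, Foniqi and Quadrelli.
\end{abstract}

\maketitle

\section{Introduction}

Right-angled Artin groups are classified by their defining graphs. This is a
theorem of Droms \cite{drom87}, which rests on \cite{kmnr80}. The graph can
even be recovered from the finite quotients of the group, by way of the cup
product in cohomology (see \cite{kr-wi16}).

The picture changes when Klein bottle relations are allowed. A \emph{mixed
graph} $\G$ is a finite simple graph, with vertex set $V$, in which some of
the edges are given a direction. The \emph{twisted right-angled Artin group}
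$T(\G)$ is generated by $V$, with the relation
\[
uv=vu \quad\text{for an undirected edge $\{u,v\}$},\qquad
uvu^{-1}=v^{-1}\quad\text{for an edge $u\to v$}.
\]
These groups go back to \cite{prid86} and \cite{cl-el10}. (Our arrows are
opposite to those of \cite{foni24} and \cite{bl-fo-qu25}.) They may have
torsion, and different mixed graphs may define the same group. Their word
problem is solved in \cite{foni24} and their conjugacy problem in
\cite{cr-fo25}, where the third problem of Dehn is recorded as open.

\medskip
\noindent
{\bf Isomorphism problem for twisted right-angled Artin groups.}
Is there an algorithm which decides, given mixed graphs $\G$ and $\G'$,
whether $T(\G)$ and $T(\G')$ are isomorphic?

\medskip
Apart from graphs without arrows, two families have been treated. When $\G$
is complete and has no directed cycle, $T(\G)$ is the fundamental group of a
real Bott manifold. Kamishima and Masuda \cite{ka-ma09} proved that these
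groups are distinguished by their cohomology rings with $\Z/2$ coefficients.
Choi, Masuda and Oum \cite{ch-ma-ou17} then realized every ring isomorphism
and found the corresponding graph operations. In another direction, Blumer,
Foniqi and Quadrelli \cite{bl-fo-qu25} decided which graphs are determined by
their groups within the class of Droms mixed graphs, those for which all
finitely generated subgroups are again twisted right-angled Artin groups.

Our main result holds for all mixed graphs. Homology and cohomology have
$\Z/2$ coefficients throughout, and $W(\G)$ denotes the kernel of the cup
product $S^2H^1(T(\G))\to H^2(T(\G))$.

\begin{theo} \label{main}
The following are equivalent for mixed graphs $\G$ and $\G'$.
\begin{enumerate}
\item[(1)] $T(\G)$ and $T(\G')$ are isomorphic.
\item[(2)] $H^*(T(\G))$ and $H^*(T(\G'))$ are isomorphic as graded rings.
\item[(3)] Some linear isomorphism $H^1(T(\G))\to H^1(T(\G'))$ carries $W(\G)$
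onto $W(\G')$.
\item[(4)] $T(\G)$ and $T(\G')$ have the same finite quotients.
\end{enumerate}
When they hold, every linear isomorphism as in {\rm (3)} is induced by a group
isomorphism, and the underlying simple graphs of $\G$ and $\G'$ are
isomorphic.
\end{theo}

A basis of $W(\G)$ can be read off from $\G$ (Lemma~\ref{W}), so (3) can be
tested by running through $\GL(n;\Z/2)$, where $n=|V|$. Thus the isomorphism
problem is decidable, and in fact lies in NP.

For torsion-free groups the answer can be given in terms of graphs. Let
$\lk(v)$ be the set of all neighbors of $v$, let $\st(v)=\lk(v)\cup\{v\}$, and
let $\In(v)=\{u\mid u\to v\}$. Suppose that $y\in V$ and
$C\subset V\setminus\{y\}$ satisfy the following conditions.
\begin{enumerate}
\item[(E1)] If $v\in C\setminus\In(y)$, then $\lk(v)\subset\st(y)$ and
$\In(v)=\In(y)\cap\lk(v)$.
\item[(E2)] No edge with both ends in $\In(y)\cup(V\setminus\st(y))$ has
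exactly one end in $C$.
\item[(E3)] There is no directed triangle $y\to u\to s\to y$ with $s\in C$.
\end{enumerate}
Then an edge $\{s,u\}$ with $s\in C$ and $y\to u$ is either undirected or
directed from $s$ to $u$ (Lemma~\ref{exch}). The \emph{exchange} at $(y,C)$
switches each such edge to the other of these two types. For complete graphs
without directed cycles, exchanges are composites of the operations of
\cite{ch-ma-ou17}.

\begin{theo} \label{main2}
An exchange preserves the isomorphism class of $T(\G)$. Conversely, if $T(\G)$
is torsion-free and isomorphic to $T(\G')$, then $\G'$ is isomorphic to a
mixed graph obtained from $\G$ by finitely many exchanges.
\end{theo}

A mixed graph is \emph{rigid} if it is determined by its group. Following
\cite{bl-fo-qu25}, we call $\G$ \emph{special} if a vertex $y$ which is the
tail of an arrow always sends arrows to all its neighbors. A \emph{satellite}
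of such a $y$ is a vertex $v$ at distance two from $y$ with
$\lk(v)\subset\lk(y)$. It is shown in \cite{bl-fo-qu25} that a rigid special
graph has no satellites, and the converse is conjectured there.

\begin{coro} \label{conj}
A special mixed graph without satellites is rigid.
\end{coro}

The plan of the proof is taken from \cite{ka-ma09}. One turns the
$(0,1)$-matrix of a cohomology isomorphism into a group homomorphism, by
multiplying the generators which it prescribes, and then repairs the failure
of this homomorphism to be onto. In \cite{ka-ma09} the groups are virtually
abelian and the repair is made with group extensions. Here the order of the
factors matters and the image may have infinite index, so both steps need new
arguments.

We compute $W(\G)$ in Section~\ref{sect2}. In Section~\ref{sect3} we embed
$T(\G)$ in a Coxeter group, which is used in Section~\ref{sect4} to construct
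the homomorphism. Section~\ref{sect5} compares the generators of two
cohomology rings through their annihilators, and Section~\ref{sect6} treats
exchanges. Theorem~\ref{main} is proved in Section~\ref{sect7}.
Section~\ref{sect8} contains the proofs of Theorem~\ref{main2} and
Corollary~\ref{conj}, and the classification for three generators.

\section{Cohomology rings} \label{sect2}

Set $A^u_v=1$ if $u\to v$ and $A^u_v=0$ otherwise, so that $A^u_vA^v_u=0$. We
write $\deg v=|\lk(v)|$. Non-adjacent vertices are always distinct, and a
\emph{clique} is a set of pairwise adjacent vertices, whatever the directions.

Let $T=T(\G)$, $E=H_1(T)$, $X=H^1(T)=E^*$ and $W=W(\G)$. The classes of the
vertices, denoted by the same letters, form a basis of $E$. Let $\{x_v\}$ be
the dual basis and put
\[
\al_v=\sum_{u\in V}A^u_vx_u,\qquad \th_v=x_v(x_v+\al_v).
\]
We regard elements of $S^2X$ as quadratic polynomials on $E$.

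For an edge $e=\{u,v\}$, let $\Pi_e\subset E$ be the plane spanned by $u$ and
$v$, and let $p,q$ be the restrictions of $x_u,x_v$ to it. The restrictions of
$\th_u$ and $\th_v$ to $\Pi_e$ are coprime, and they span
\begin{equation} \label{We}
W_e=\begin{cases}
\{0,\ p^2,\ q^2,\ (p+q)^2\} &\text{if $e$ is undirected,}\\
\{0,\ p^2,\ q(p+q),\ p^2+pq+q^2\} &\text{if $u\to v$.}
\end{cases}
\end{equation}

\begin{lemm} \label{W}
The elements $\th_v$ $(v\in V)$ and $x_sx_t$ $(s,t$ non-adjacent$)$ form a
basis of $W$. If $\rho\in W$ and $\rho_{st}$ is its coefficient of $x_sx_t$,
then
\begin{equation} \label{expand}
\rho=\sum_{v\in V}\rho(v)\th_v+\sum_{\{s,t\}\ \mathrm{non\text{-}adjacent}}
\rho_{st}x_sx_t,
\end{equation}
and $\rho$ restricts to $\rho(u)\th_u+\rho(v)\th_v\in W_e$ on $\Pi_e$. For
$\ell,m\in X$, we have $\ell m\in W$ if and only if
\begin{equation} \label{edge}
\ell(u)m(v)+\ell(v)m(u)+A^u_v\,\ell(v)m(v)+A^v_u\,\ell(u)m(u)=0
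\end{equation}
for every edge $\{u,v\}$.
\end{lemm}

\begin{proof}
The presentation complex $P$ of $T$ is a union of tori and Klein bottles
$\Sigma_e$, one for each edge, together with circles. Its cellular boundary
maps vanish modulo $2$, so $H^2(P)=\bigoplus_eH^2(\Sigma_e)$. The map
$H^2(T)\to H^2(P)$ is injective, and the quadratic relations of
$H^*(\Sigma_e)$ are the elements of $W_e$. Hence $\rho\in S^2X$ lies in $W$ if
and only if it restricts to an element of $W_e$ for every $e$.

Any $\rho\in S^2X$ is uniquely the right hand side of \eqref{expand} plus a
sum $\sum c_ex_ux_v$ over the edges $e=\{u,v\}$. Its restriction to $\Pi_e$ is
$\rho(u)\th_u+\rho(v)\th_v+c_epq$. Since $pq\notin W_e$, we have $\rho\in W$
if and only if all $c_e$ vanish. For $\rho=\ell m$, the coefficient $c_e$ is
the left hand side of \eqref{edge}.
\end{proof}

\begin{lemm} \label{finite}
The finite quotients of $T$ determine the pair $(X,W)$ up to isomorphism.
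\end{lemm}

\begin{proof}
Let $T_1$ be the subgroup generated by all squares and let
$T_2=T_1^2[T,T_1]$. The finite group $T/T_2$ is the largest quotient of $T$
which is a central extension of one elementary abelian $2$-group by another.
So it is determined by the finite quotients of $T$. Now $W$ is the kernel of
the inflation $S^2X=H^2(T/T_1)\to H^2(T)$. By the five-term exact sequence it
is the image of the transgression on $H^1(T_1)^T=\Hom(T_1/T_2,\Z/2)$, and this
depends only on $T/T_2$.
\end{proof}

\section{Coxeter groups} \label{sect3}

We adapt the embedding of a right-angled Artin group in a right-angled Coxeter
group due to Davis and Januszkiewicz \cite{da-ja00}. For $v\in V$, let $a_v$
be the automorphism of $T$ which inverts $v$ and fixes the other generators.
These generate a group $R\cong(\Z/2)^n$. In $G=T\rtimes R$ we put
\[
\sigma_v=\prod_{v\to w}a_w,\qquad b_v=v\,\sigma_va_v.
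\]
Let $\Delta$ be the graph with vertices $a_v,b_v$ $(v\in V)$, whose edges are
$\{a_v,b_v\}$ for all $v$ and $\{b_s,b_t\}$ for all non-adjacent $s,t$.

\begin{lemm} \label{cox}
$G$ is the right-angled Coxeter group generated by the involutions $a_v,b_v$,
in which two generators commute when they are not joined in $\Delta$.
\end{lemm}

\begin{proof}
We rewrite the standard presentation of the semidirect product in the new
generators. For $w\neq v$, the relation $a_wva_w=v$ says that $a_w$ commutes
with $b_v$. Given these, $a_vva_v=v^{-1}$ says that $b_v^2=1$. For an edge
$\{u,v\}$ we then have
\[
b_ub_v=uv^{(-1)^{A^u_v}}r,\qquad b_vb_u=vu^{(-1)^{A^v_u}}r,
\qquad\text{where } r=\sigma_ua_u\sigma_va_v.
\]
So the relation of this edge says that $b_u$ and $b_v$ commute.
\end{proof}

\begin{lemm} \label{hopf}
If there are surjective homomorphisms $T(\G')\to T(\G)$ and $T(\G)\to T(\G')$,
then both are isomorphisms.
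\end{lemm}

\begin{proof}
The groups are finitely generated, and linear by Lemma~\ref{cox}. So they are
residually finite, hence Hopfian. (Residual finiteness is also proved in
\cite{le-ma-we26}.) Apply this to the two composites.
\end{proof}

We label the vertices of $\Delta$ by
\[
\lambda(b_v)=x_v,\qquad \lambda(a_v)=x_v+\al_v.
\]
By Lemma~\ref{W}, \emph{the product of the labels at the ends of an edge of
$\Delta$ lies in $W$}. For $g\in E$, let $D(g)$ be the set of vertices of
$\Delta$ whose label takes the value $1$ on $g$, and let
$\supp g=\{v\in V\mid x_v(g)=1\}$.

\begin{lemm} \label{word}
The product of the elements of $D(g)$, in any order, lies in $T$. It is a
product of elements $v^{\pm1}$ in which each $v\in\supp g$ occurs once and no
other vertex occurs.
\end{lemm}

\begin{proof}
Substitute $b_v=v\sigma_va_v$ and move all elements of $R$ to the right. We
get a product as stated, followed by an element of $R$. In that element the
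exponent of $a_w$ is
$(x_w+\al_w)(g)+\sum_vx_v(g)(\delta_{vw}+A^v_w)=0$.
\end{proof}

\section{A homomorphism between twisted Artin groups} \label{sect4}

From now on we fix the pair $(E,W)$. A \emph{vertex basis} is a basis $V$ of
$E$, together with a mixed graph $\G$ on $V$, such that the elements $\th_v$
and $x_sx_t$ formed from them are a basis of $W$. Then $H_1(T(\G))=E$ and
$W(\G)=W$. An isomorphism as in Theorem~\ref{main}(3) identifies the vertex
set $V'$ of $\G'$ with a second vertex basis. We write
$x'_z,\al'_z,\th'_z,\st',\supp'$ for the objects formed from $V'$.

The following lemma plays the role of the monomorphism in
\cite[Section 5]{ka-ma09}.

\begin{lemm} \label{hom}
For any two vertex bases $V$ and $V'$ there is a homomorphism
$\Phi\colon T(\G')\to T(\G)$ with the following properties for $z\in V'$.
\begin{enumerate}
\item[(1)] $\Phi(z)$ is a product of the $v^{\pm1}$ with $v\in\supp z$, each
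vertex occurring once. In particular $\Phi$ induces the identity of $E$.
\item[(2)] If $\supp z$ is a clique, then
$\Phi(z)^2=\prod_{\th_v(z)=1}v^{\pm2}$.
\end{enumerate}
\end{lemm}

\begin{proof}
We regard sets of vertices of $\Delta$ as induced subgraphs. For each
connected set $K$ we fix a product $\gamma_K$ of all its elements, each taken
once. If $K$ is bipartite, we require that one of its two parts come first and
the other second. Define
\[
\Phi(z)=\prod_K\gamma_K,
\]
where $K$ runs over the components of $D(z)$. The factors commute, and (1)
holds by Lemma~\ref{word}. If $\supp z$ is a clique, these components are
single vertices and the pairs $\{a_v,b_v\}$ with $\th_v(z)=1$. Since
$(b_va_v)^2=(v\sigma_v)^2=v^2$, we get (2).

It remains to check the relation of an edge $\{u,z\}$ of $\G'$. We restrict
all labels to the plane spanned by $u$ and $z$, with coordinates $p=x'_u$ and
$q=x'_z$. Then $D(u)\cup D(z)$ is the set of vertices with non-zero label. The
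elements $\Phi(u)$ and $\Phi(z)$ factor over the components $K$ of this set,
and different components commute. So it suffices to check the relation for the
factors $\Phi_K(u)$ and $\Phi_K(z)$. By Lemma~\ref{W} for $\G'$, the product
of two adjacent labels in $K$ is a non-zero element of the space \eqref{We}.

Suppose that the edge is undirected. Then adjacent labels are equal, so the
label is constant on $K$. Each of $\Phi_K(u)$ and $\Phi_K(z)$ is $1$ or
$\gamma_K$, and they commute.

Suppose that $u\to z$. Since $p^2+pq+q^2$ is irreducible, adjacent labels are
either $p,p$ or $q,p+q$. If all labels on $K$ are $p$, then $\Phi_K(z)=1$ and
there is nothing to check. Otherwise $K$ is bipartite, with a part $K_1$
labeled $q$ and a part $K_2$ labeled $p+q$ (one of them is empty if $K$ is a
single vertex). Let $c_i$ be the product of the elements of $K_i$. These
elements commute, so $c_i^2=1$. We have $K\subset D(z)$ and $K\cap D(u)=K_2$.
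Therefore $\Phi_K(z)=(c_1c_2)^{\pm1}$ and $\Phi_K(u)=c_2$, and conjugation by
$c_2$ inverts $c_1c_2$.
\end{proof}

\section{An isomorphism between cohomology rings} \label{sect5}

We compare two vertex bases by the dimensions of annihilators, in the spirit
of \cite{kmnr80}. For $\ell\in X$ put $\Ann(\ell)=\{m\in X\mid \ell m\in W\}$.
For $y\in V$ let $N_y\subset E$ be the span of $\st(y)$, so that $N_y^\perp$
is spanned by the $x_t$ with $t\notin\st(y)$. We define $N'_z$ for $z\in V'$
in the same way. We say that $\ell$ is \emph{active} at a vertex $y$ if
$\ell(y)=m(y)=1$ for some $m\in\Ann(\ell)$.

\begin{lemm} \label{active}
If $\ell$ is active at $y\in V$, then every $m\in\Ann(\ell)$ satisfies
\[
m=m(y)(\ell+\al_y)\quad\text{on $N_y$}.
\]
Hence $\Ann(\ell)\subset N_y^\perp\oplus\langle\ell+\al_y\rangle$ and
$\dim\Ann(\ell)\le n-\deg y$. Equality holds for $\ell=x_y$.
\end{lemm}

\begin{proof}
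Take $m_0\in\Ann(\ell)$ with $m_0(y)=1$. If $y\to u$, then \eqref{edge} reads
$\ell(u)+m_0(u)+\ell(u)m_0(u)=0$, which forces $\ell(u)=0$. So
$A^y_u\ell(u)=0$ for every $u\in\lk(y)$. For arbitrary $m\in\Ann(\ell)$,
equation \eqref{edge} on the edge $\{u,y\}$ now gives
$m(u)=m(y)(\ell(u)+A^u_y)$. The asserted identity also holds at $y$. The last
statement follows from Lemma~\ref{W}.
\end{proof}

\begin{lemm} \label{syz}
Let $z\in V'$ and let $s,t\in\supp z$ be non-adjacent in $\G$. Then
$\mu=x_s+\al_s+\th_s(z)x_t$ lies in $\Ann(x'_z)$, and $\mu(s)=1$.
\end{lemm}

\begin{proof}
Clearly $\mu(s)=1$ and $\mu(z)=0$. It suffices to show that $\mu(u)=0$ for
each neighbor $u$ of $z$ in $\G'$, because then
$\mu\in (N'_z)^\perp\subset\Ann(x'_z)$. On the plane spanned by $z$ and $u$,
Lemma~\ref{W} for $\G'$ gives
\[
\th_s=\th_s(z)\th'_z+c\,\th'_u,\qquad x_sx_t=\th'_z+d\,\th'_u
\qquad(c,d\in\Z/2).
\]
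We substitute these in the identity $x_t\cdot\th_s=(x_s+\al_s)\cdot x_sx_t$.
The result is $\mu\th'_z=\nu\th'_u$ on this plane, with $\nu$ linear. Since
$\th'_z$ and $\th'_u$ restrict to coprime quadratic polynomials, $\mu$
vanishes on the plane.
\end{proof}

We call $(y,z)\in V\times V'$ a \emph{matched pair} if $x'_z$ is active at $y$
and $x_y$ is active at $z$. This notion is symmetric in the two bases. It
implies that $y\in\supp z$ and $z\in\supp' y$, and it holds whenever
$\th'_z(y)=\th_y(z)=1$.

\begin{lemm} \label{match}
Every vertex of $V$ or $V'$ belongs to a matched pair. For a matched pair
$(y,z)$ we have $\deg y=\deg z$ and
\begin{equation} \label{ann}
\Ann(x'_z)=N_y^\perp\oplus\langle x'_z+\al_y\rangle.
\end{equation}
\end{lemm}

\begin{proof}
Let $z\in V'$ and write $\th'_z=\ell m$ with $\ell=x'_z$. We expand $\th'_z$
by \eqref{expand} and evaluate at $z$:
\[
1=\sum_{v\in V}\th'_z(v)\th_v(z)+\sum_{\{s,t\}\ \mathrm{non\text{-}adjacent}}
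\big(\ell(s)m(t)+\ell(t)m(s)\big)x_s(z)x_t(z).
\]
If the term of $v$ in the first sum is non-zero, then $(v,z)$ is matched.
Otherwise there are non-adjacent $s,t\in\supp z$ with $\ell(s)=1$. Then $x_s$
is active at $z$ because $x_t\in\Ann(x_s)$, and $\ell$ is active at $s$ by
Lemma~\ref{syz}. So $(s,z)$ is matched. Vertices of $V$ are treated
symmetrically.

For a matched pair, Lemma~\ref{active} gives
$n-\deg z=\dim\Ann(x'_z)\le n-\deg y$, and the opposite inequality by
symmetry. So the inclusion in that lemma is an equality.
\end{proof}

\begin{lemm} \label{dich}
If $(y,z)$ is matched, then $N_y=N'_z$ or $x'_z$ vanishes on $\lk(y)$.
\end{lemm}

\begin{proof}
Suppose that $\supp z\subset\st(y)$. An element of $N_y^\perp$ vanishes at $z$
and lies in $\Ann(x'_z)$ by \eqref{ann}. So it vanishes on $N'_z$, by
Lemma~\ref{active} for $V'$. Thus $N'_z\subset N_y$, and the dimensions agree.

Otherwise $\supp z$ contains $y$ and some $t\notin\st(y)$. By Lemma~\ref{syz},
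the form $\mu=x_y+\al_y+\th_y(z)x_t$ lies in $\Ann(x'_z)$ and $\mu(y)=1$. By
Lemma~\ref{active} we have $\mu=x'_z+\al_y$ on $N_y$, that is, $x'_z=x_y$ on
$N_y$.
\end{proof}

\section{Exchanges} \label{sect6}

In this section $y\in V$, $C\subset V\setminus\{y\}$ and
$\ell=x_y+\sum_{v\in C}x_v$. We first show that (E1) and (E2) express the
condition found in \eqref{ann}.

\begin{lemm} \label{adm}
The pair $(y,C)$ satisfies {\rm (E1)} and {\rm (E2)} if and only if
$\Ann(\ell)$ contains $N_y^\perp$ and $\ell+\al_y$.
\end{lemm}

\begin{proof}
By \eqref{edge}, the condition $x_t\in\Ann(\ell)$ is equivalent to
\begin{equation} \label{xt}
\ell(u)=A^u_t\,\ell(t)\quad\text{for all $u\in\lk(t)$}.
\end{equation}

Suppose that $\Ann(\ell)$ contains $N_y^\perp$ and $\ell+\al_y$. If
$v\in C\setminus\In(y)$, then $\ell$ is active at $v$, since
$(\ell+\al_y)(v)=1$. We apply Lemma~\ref{active} at $v$. Taking $m=\ell+\al_y$
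shows that $\al_y=\al_v$ on $N_v$. Taking $m=x_t$ with $t\notin\st(y)$ and
$t\neq v$ shows that $t\notin\lk(v)$. This proves (E1).

Next take an edge $\{t,u\}$ as in (E2). If both ends lie in $\In(y)$, then
\eqref{edge} with $m=\ell+\al_y$ reads $\ell(t)=\ell(u)$. Otherwise we may
assume $t\notin\st(y)$. If $\ell(t)=0$, then $\ell(u)=0$ by \eqref{xt}. If
$\ell(t)=1$, then (E1) gives first $u\in\In(y)$ and then $u\in\In(t)$, so
$\ell(u)=1$ by \eqref{xt}. This proves (E2).

Conversely, assume (E1) and (E2), and put $\zeta=\sum_{s\in C\cap\In(y)}x_s$.
Then
\[
\ell(\ell+\al_y)=\th_y+\sum_{v\in C\setminus\In(y)}x_v(x_v+\al_y)
+\zeta(\zeta+\al_y).
\]
Each term of the middle sum lies in $W$, because $\al_y+\al_v\in N_v^\perp$ by
(E1). The last term lies in $W$, because no edge joins $C\cap\In(y)$ to
$\In(y)\setminus C$.

Finally let $t\notin\st(y)$ and $u\in\lk(t)$. By (E1), $\ell(u)=1$ if and only
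if $u\in C\cap\In(y)$. By (E2), this happens if and only if $t\in C$ and
$u\in\In(y)$. By (E1) again, this means that $\ell(t)=1$ and $A^u_t=1$. So
\eqref{xt} holds.
\end{proof}

\begin{lemm} \label{exch}
Suppose that $(y,C)$ satisfies {\rm (E1)--(E3)}. Then the exchange at $(y,C)$
is defined and gives a mixed graph $\tilde\G$. The elements
\[
\tilde v=v+y\quad(v\in C),\qquad \tilde v=v\quad(v\notin C),
\]
with the graph $\tilde\G$, form a vertex basis. Its dual basis is obtained
from $\{x_v\}$ by replacing $x_y$ with $\ell$. There is an isomorphism
$T(\tilde\G)\to T(\G)$ inducing the identity of $E$.
\end{lemm}

\begin{proof}
If $y\to u$, then $u\notin C$, for otherwise (E1) would give
$y\in\In(u)\subset\In(y)$. Suppose that $y\to u\to s$ with $s\in C$. Then
$s\notin\In(y)$ by (E3), so $u\in\In(s)\subset\In(y)$ by (E1), which is
impossible. Thus the exchange is defined. It adds $A^y_u$ to $A^s_u$ for
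$s\in C$ and $u\in\lk(s)$.

The statement on the dual basis is immediate. It follows that
\[
\tilde\al_u=\al_u+A^y_u\sum_{s\in C\setminus\lk(u)}x_s,
\]
so $\tilde\al_y=\al_y$ and $\tilde\al_u+\al_u\in N_u^\perp$ for all $u$. Hence
$\tilde\th_u\in W$ for $u\neq y$. The elements
$\tilde\th_y=\ell(\ell+\al_y)$ and $\ell x_t$ $(t\notin\st(y))$ lie in $W$ by
Lemma~\ref{adm}. So all the quadratic polynomials attached to the new basis
lie in $W$. They are linearly independent and there are $\dim W$ of them, so
we have a vertex basis.

The homomorphism $T(\tilde\G)\to T(\G)$ of Lemma~\ref{hom} sends $\tilde y$ to
$y^{\pm1}$, and any other $\tilde v$ to $v^{\pm1}$ or to a product of
$v^{\pm1}$ and $y^{\pm1}$. So it is onto. The same holds in the opposite
direction, and Lemma~\ref{hopf} applies.
\end{proof}

\begin{rema}
Let $\G$ be the path $v\leftarrow c\to y$. Then $C=\{c,v\}$ satisfies
(E1)--(E3) at $y$, but neither $\{c\}$ nor $\{v\}$ does. So several generators
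may have to be changed at once, and this is why a set $C$ is needed.
\end{rema}

\section{Surjectivity} \label{sect7}

The main theorem reduces to the next lemma.

\begin{lemm} \label{onto}
For any two vertex bases $V$ and $V'$ there is a surjective homomorphism
$T(\G')\to T(\G)$ inducing the identity of $E$. Moreover, the underlying
simple graphs of $\G$ and $\G'$ are isomorphic.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Lemma~\ref{onto}]
Clearly (1) implies (2) and (4), and (2) implies (3). By Lemma~\ref{finite},
(4) implies (3). Given a linear isomorphism as in (3), we use it to regard $V$
and $V'$ as vertex bases of one pair $(E,W)$. Lemma~\ref{onto} gives
surjections in both directions, inducing the identity of $E$. They are
isomorphisms by Lemma~\ref{hopf}.
\end{proof}

We turn to the proof of Lemma~\ref{onto}. Let $F\subset V$ and $F'\subset V'$
be the sets which index the linear forms common to the two dual bases, and put
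$V_0=V\setminus F$ and $V'_0=V'\setminus F'$. Both $V_0$ and $V'_0$ are bases
of the subspace on which the common forms vanish. Hence
\[
\supp z\subset V_0\quad(z\in V'_0),\qquad
\supp' v\subset V'_0\quad(v\in V_0).
\]
In particular, a matched pair $(y,z)$ has $y\in V_0$ if and only if
$z\in V'_0$. We consider the square matrix
\[
M=\big(\th'_z(v)\big)_{z\in V'_0,\ v\in V_0}.
\]

By Lemma~\ref{exch}, we may replace $V$ with any vertex basis obtained from it
by exchanges. Among these we choose $V$ so that $|F|$ is as large as possible
and, subject to this, $M$ has as many rows as possible with exactly one
non-zero entry.

\begin{lemm} \label{star}
If $(y,z)$ is matched and $y\in V_0$, then $N_y=N'_z$.
\end{lemm}

\begin{proof}
Write $x'_z=x_y+\sum_{v\in C}x_v$. By \eqref{ann} and Lemma~\ref{adm}, the
pair $(y,C)$ satisfies (E1) and (E2). If $N_y\neq N'_z$, then $C$ is disjoint
from $\lk(y)$ by Lemma~\ref{dich}, so (E3) holds too. The exchange at $(y,C)$
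replaces $x_y$ with $x'_z$ and increases $|F|$, a contradiction.
\end{proof}

\begin{lemm} \label{clique}
If $z,z_1\in V'_0$ are equal or adjacent, then $\supp z\cup\supp z_1$ is a
clique of $\G$. The same holds with $V$ and $V'$ interchanged.
\end{lemm}

\begin{proof}
It suffices to show that any $s\in\supp z$ and $s_1\in\supp z_1$ are equal or
adjacent. By Lemmas~\ref{match} and~\ref{star}, the space $N'_z$ is spanned by
a subset of $V$. It contains $z_1$, so it contains $s_1$. Take a matched pair
$(s_1,z_2)$. Then $z_2\in\supp's_1\subset\st'(z)$. Hence
$z\in N'_{z_2}=N_{s_1}$, and so $s\in\st(s_1)$. The two lemmas used are
symmetric in $V$ and $V'$.
\end{proof}

\begin{lemm} \label{perm}
$M$ is a permutation matrix, and $\th_v(z)=\th'_z(v)$ for $v\in V_0$ and
$z\in V'_0$.
\end{lemm}

\begin{proof}
Let $z,z_1\in V'_0$. We expand $\th'_{z_1}$ by \eqref{expand} and evaluate at
$z$. Since $\supp z$ is a clique contained in $V_0$, we get
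\begin{equation} \label{inv}
\delta_{z_1z}=\sum_{v\in V_0}\th'_{z_1}(v)\,\th_v(z).
\end{equation}
So $M$ is invertible with inverse $(\th_v(z))$. It remains to show that each
row of $M$ has only one non-zero entry.

Suppose that the row of $z$ has more than one, and put
$Y=\{v\in V_0\mid\th'_z(v)=1\}$. By \eqref{inv} there is $y\in Y$ with
$\th_y(z)=1$. The pair $(y,z)$ is matched, so $N_y=N'_z$.

Let $v\in Y$. Then $x'_z$ is active at $v$, and we apply Lemma~\ref{active} at
$v$. Taking $m=x'_z+\al'_z$ shows that $\al'_z=\al_v$ on $N_v$. Next take
$m=x'_t$ with $t\notin\st'(z)$. Since $\supp'v$ is a clique containing $z$, we
have $x'_t(v)=0$, so $x'_t$ vanishes on $N_v$. Hence $N_v\subset N'_z=N_y$,
and $\al_v=\al'_z=\al_y$ on $N_v$.

It follows that each $v\in C=Y\setminus\{y\}$ is joined to $y$ by an
undirected edge, and that $(y,C)$ satisfies (E1). Conditions (E2) and (E3) are
vacuous. The exchange at $(y,C)$ keeps all the common forms and, by the
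maximality of $|F|$, creates no new one. By \eqref{We}, we have
$\rho(v+y)=\rho(v)+\rho(y)$ for $\rho\in W$ and $v\in C$. So the exchange adds
the column of $y$ in $M$ to the columns of $C$, and the row of $z$ is left
with one non-zero entry.

Suppose that the row of $z_1$ had its only non-zero entry in the column of
$y_1$. Then $\th_{y_1}(z)=0$ by \eqref{inv}, so $y_1\neq y$, and this row does
not change. Thus the number of rows with one non-zero entry has increased,
contrary to the choice of $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{onto}]
Let $\Phi$ be as in Lemma~\ref{hom} and let $H$ be its image. Define a
bijection $\pi\colon V\to V'$ by $x'_{\pi(f)}=x_f$ for $f\in F$, and by the
permutation matrix $M$ on $V_0$.

For $v\in V_0$ we have $\Phi(\pi(v))^2=v^{\pm2}$, by Lemmas~\ref{hom}(2),
\ref{clique} and~\ref{perm}. So $H$ contains the squares of all vertices in
$V_0$. Now fix $v\in V_0$. By Lemma~\ref{clique}, the set $\supp'v$ is a
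clique of $\G'$, and the union $K$ of the sets $\supp z$ $(z\in\supp'v)$ is a
clique of $\G$ contained in $V_0$. The element $h=\prod_{z\in\supp'v}\Phi(z)$
of $H$ lies in the subgroup generated by $K$. Since $K$ is a clique, the
defining relations allow us to write $h=\prod_{u\in K}u^{k_u}$. The class of
$h$ in $E$ is $v$, so $k_v$ is odd and the other exponents are even. Therefore
$v\in H$.

For $f\in F$, the set $\supp\pi(f)$ consists of $f$ and vertices of $V_0$.
Hence $f\in H$ by Lemma~\ref{hom}(1), and $\Phi$ is onto.

Finally we check that $\pi$ preserves adjacency in both directions. Distinct
$u,v\in F$ are non-adjacent if and only if $x_ux_v\in W$, and this is the same
condition for $\pi(u),\pi(v)$. Let $v\in V_0$. By Lemma~\ref{perm} the pair
$(v,\pi(v))$ is matched, so $N_v=N'_{\pi(v)}$. A vertex $u\in F$ is
non-adjacent to $v$ if and only if $x_u=x'_{\pi(u)}$ vanishes on this space.
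For $u\in V_0$ we have $u\in\supp\pi(u)$ and $\pi(u)\in\supp'u$, so $u$ lies
in this space if and only if $\pi(u)$ does. Since exchanges do not alter the
underlying graph, the proof is complete.
\end{proof}

\section{Classification by mixed graphs} \label{sect8}

\begin{proof}[Proof of Theorem~\ref{main2}]
The first statement is part of Lemma~\ref{exch}. For the second, note that a
directed triangle $u\to v\to w\to u$ produces torsion. Indeed $D(u+v+w)$
contains none of $a_u,a_v,a_w$, so its elements commute, and their product is
an element of order two in $T(\G)$ by Lemma~\ref{word}. Hence, if $T(\G)$ is
torsion-free, (E3) holds automatically in every graph obtained from $\G$ by
exchanges.

We use an isomorphism of the groups to regard $V'$ as a second vertex basis,
and choose $V$ as in Section~\ref{sect7}. Suppose that $V'_0$ contains a
vertex $z$, and take a matched pair $(y,z)$. By \eqref{ann} and
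Lemma~\ref{adm}, some exchange replaces $x_y$ with $x'_z$. This contradicts
the maximality of $|F|$. So $V=V'$ as subsets of $E$.

The basis and $W$ determine the mixed graph. Indeed, distinct $u,v$ are
adjacent if and only if $x_ux_v\notin W$, and $\th_v$ is the only element of
$W$ of the form $x_v^2+\sum c_{st}x_sx_t$ with the sum taken over edges. So
the two mixed graphs coincide.
\end{proof}

\begin{rema}
We do not claim that exchanges suffice when there is torsion. Directed
triangles can block the exchanges used above, and the last three lemmas of
Section~\ref{sect7} are what make Theorem~\ref{main} independent of them.
\end{rema}

\begin{proof}[Proof of Corollary~\ref{conj}]
In a special graph the tail of an arrow is never the head of an arrow, so
there is no directed cycle. The group of a mixed graph without directed cycles
is left-orderable \cite{an-bl-pa24}, hence torsion-free. By
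Theorem~\ref{main2}, it suffices to show that no exchange alters $\G$.

An exchange at $(y,C)$ can alter an edge only if $y$ is the tail of an arrow.
Then $y$ sends arrows to all its neighbors. So every $v\in C$ is non-adjacent
to $y$, as seen in the proof of Lemma~\ref{exch}, and $\lk(v)\subset\lk(y)$ by
(E1). Since $v$ is not a satellite, it is isolated. Thus no edge is altered.
\end{proof}

We finish with the groups on three generators. There are sixteen mixed graphs
on three vertices, and they define thirteen groups. By Theorem~\ref{main}, we
may treat each underlying graph separately.

\medskip
\noindent
{\bf At most one edge.} There are three mixed graphs and no exchange alters
them. The groups are the free group of rank three, $\Z^2*\Z$, and the free
product of the Klein bottle group with $\Z$.

\medskip
\noindent
{\bf Two edges.} There are six mixed graphs. An exchange alters an edge only
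when $y$ is an end vertex with an arrow to the middle vertex $u$, and $C$
contains the other end vertex $s$. It switches $\{s,u\}$ between an undirected
edge and $s\to u$. This is the example of non-rigidity given in
\cite{bl-fo-qu25}. So there are five groups.

\medskip
\noindent
{\bf Three edges.} There are seven mixed graphs. The six without a directed
cycle give the fundamental groups of the four real Bott manifolds of dimension
three \cite[Section 7]{ka-ma09}. The directed triangle gives a fifth group,
which has torsion.

\end{document}
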